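\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb Z)}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Dt}{\mathcal D_{\mathbf t}}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\gs}{\mathfrak g}

\title[TWISTED FULL-SPARK PERIODS]{TWISTED FULL-SPARK PERIODS, GALOIS ORBITS, AND RANKIN--COHEN BASES}
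\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
Let $S_K$ be the space of level-one cusp forms of weight $K$, and let
$d=\dim S_K$. Lam proved that any $d$ periods from one half of the critical
range form a basis of $S_K^*$. We extend this full-spark theorem to periods
twisted by Dirichlet characters. It holds for all characters whose orders have
no prime factor below a bound depending only on $K$, whatever their conductors.

For a set of primitive characters of density one, we also remove the
restriction to a half-range: any $d$ of the $K-1$ twisted periods, the central
one included, form a basis. The same is true for all but finitely many
characters unramified outside a given finite set. In particular, the conjectures
of Ni and Xue on periods with a fixed twist hold in every weight for almost all
characters, with no parity condition.

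Two further results have no exceptional characters. Any $m\le K/(400D^2)$
twisted periods from the half-range, with conductors dividing $D$, are
independent. The first $2\lfloor K/8\rfloor$ twisted periods span $S_K^*$
whenever the conductor has no prime factor up to $K/8$. The full-spark theorems
give bases of $S_K$ made of traces of Rankin--Cohen brackets.
\end{abstract}
\maketitle

\section{Introduction}
Let $K\ge12$ be even, with $d=\dim S_K>0$, and write $e(z)=e^{2\pi iz}$. For
$f=\sum a_f(n)e(nz)\in S_K$ and a primitive Dirichlet character $\chi$, put
\begin{equation}\label{eq:rho}
f_\chi(z)=\sum_{n\ge1}\chi(n)a_f(n)e(nz),\qquad
\rho_{t,\chi}(f)=\int_0^{i\infty}f_\chi(z)z^t\,dz\quad(0\le t\le K-2).
\end{equation}
The trivial character $1$ gives the ordinary periods $\rho_t$. The central index
is $h=(K-2)/2$, and the \emph{half-range} is $0\le t<h$. A family in $S_K^*$ has
\emph{full spark} if any $d$ or fewer of its members are linearly independent.

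Lam \cite[Theorem 1.1]{Lam} proved that the ordinary periods in the half-range
have full spark, and that $\rho_h$ can be added when $4\mid K$. Ni and Xue
\cite[Conjectures 6.1 and 6.2]{NX} had conjectured the corresponding statement
for a fixed twist $\chi$ and indices of one parity. Lam's argument uses the
positivity of a determinant of values on the imaginary axis. The twists $f_\chi$
are in general not even real there, so other arguments are needed.

Our first theorem contains Lam's as the case in which all characters are
trivial. Throughout, characters are primitive.

\begin{theorem}[Twisted full-spark theorem]\label{thm:rough}
There is a number $B_K$, depending only on $K$, with the following property. Let
\[
0\le t_1<\cdots<t_m<h,\qquad m\le d,
\]
and let $\chi_1,\ldots,\chi_m$ be characters, of arbitrary conductors, whose
orders have no prime factor $\le B_K$. Then
$\rho_{t_1,\chi_1},\ldots,\rho_{t_m,\chi_m}$ are linearly independent in
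$S_K^*$. The value $t_m=h$ is also allowed if $4\mid K$ and $\chi_m=1$.
\end{theorem}

Thus, for each prime $\ell>B_K$, the half-range periods have full spark for
\emph{every} character of order $\ell$.

For real $\chi$ the functional equation makes $\rho_{t,\chi}$ and
$\rho_{K-2-t,\chi}$ proportional, which is why a half-range appears. For other
characters this obstruction is absent, and for most of them full spark holds on
the whole range. Densities of sets of characters refer to the ordering by
conductor.

\begin{theorem}[Full spark on the whole critical range]\label{thm:whole}
Any $d$ of the $K-1$ periods
\[
\rho_{0,\chi},\ \rho_{1,\chi},\ \ldots,\ \rho_{K-2,\chi}
\]
form a basis of $S_K^*$
\begin{enumerate}
\item for a set of density one among all primitive characters $\chi$;
\item for all but finitely many $\chi$ whose conductors are composed of primes
from a given finite set.
\end{enumerate}
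\end{theorem}

Characters of a fixed order have density zero, and those of small order are not
reached by Theorem~\ref{thm:rough}. For them we have the following.

\begin{theorem}[Characters of fixed order]\label{thm:order}
The periods $\rho_{t,\chi}$, $0\le t<h$, have full spark for a set of density one
among the quadratic characters. For each $n\ge2$, the same holds among the
characters of order $n$ and prime conductor.
\end{theorem}

The last two theorems are explicit, uniform in the weight, and valid for every
character.

\begin{theorem}[Independence for every character]\label{thm:every}
Let $D\ge1$. Among the periods $\rho_{t,\chi}$ with $0\le t<h$ and with the
conductor of $\chi$ dividing $D$, any
\[
m\le\frac{K}{400D^2}
\]
are linearly independent.
\end{theorem}

For fixed $D$ this is optimal up to a constant factor, because $d\le K/12$.

\begin{theorem}[All-weight spanning theorem]\label{thm:span}
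Let $\chi$ have conductor $q$, and let $N=\lfloor K/8\rfloor$. The span of
$\rho_{0,\chi},\ldots,\rho_{2N-1,\chi}$ has codimension at most
\[
\#\{1\le n\le N:\gcd(n,q)>1\}
\]
in $S_K^*$. In particular, these periods span $S_K^*$ if $q$ has no prime factor
$\le K/8$.
\end{theorem}

Corollary~\ref{cor:brackets} turns the full-spark statements into bases of $S_K$
that extend the consecutive Rankin--Cohen basis of \cite[Theorem 1.2]{Lam}.

\begin{remark}[Scope of the results]
We do not prove the conjectures of Ni and Xue for every character. For a fixed
$\chi\ne1$ and large $K$, we obtain independence only for the positive proportion
of $d$ given by Theorem~\ref{thm:every}. The constant $B_K$ is computable for
indices of one parity (Remark~\ref{rem:effective}), but our proof does not make
it effective for mixed parities.
\end{remark}

\subsection{Relation to earlier work on periods}
Lam's theorem settled a conjecture of Xue \cite{Xue}. Wang \cite{Wang} obtains
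it from the theory of Chebyshev systems, and extends it to derivatives and to
higher level, with a loss controlled by the genus. His method counts zeros along
real paths of modular curves.

For a character of odd squarefree conductor $D$, Ni and Xue
\cite[Theorems 1.1 and 1.2]{NX} proved that a fixed number of twisted periods of
one parity are independent once $K$ is large enough. They checked their
conjectures for $K,D\le40$. They also treated a fixed index and characters modulo
$D$ with distinct values at $2$ \cite[Theorems 1.3 and 1.4]{NX}.
Theorem~\ref{thm:every} contains these four results and gives a bound linear in
$K$. It also answers the final question of \cite[Section 5]{NiRational}. Whether
the periods with a fixed twist span $S_K^*$ is the first question raised in
\cite{NX}; Theorem~\ref{thm:span} answers it for conductors without small prime
factors.

Ni \cite{NiUniform} fixed a noncentral index and showed that almost every
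$d$-tuple of quadratic characters of prime conductor gives a basis. Our density
statements concern a single character and varying indices. The tensor argument
in Lemma~\ref{lem:separate} and the zero--one argument for
Theorem~\ref{thm:order} are those of \cite[Section 3]{NiUniform}, applied here to
the $d!$ terms of a determinant.

Averaging twisted central values over a Galois orbit is Rohrlich's method
\cite{Rohrlich}, developed further by Luo--Ramakrishnan \cite{LR} and Chinta
\cite{Chinta}. For $d=1$, Theorem~\ref{thm:whole}(2) reduces to a nonvanishing
theorem of Rohrlich's type. Lemma~\ref{lem:poincare} is a twisted form of
Kohnen's estimate for the coefficients of the period kernel \cite{Kohnen}, and
Lemma~\ref{lem:mass} is in the spirit of Jenkins--Rouse \cite{JR}. Lam's theorem
is an input to Theorem~\ref{thm:rough}. The other four theorems do not use it.

\section{Twisted periods, functional equations, and Galois conjugation}
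Let $g_1,\ldots,g_d$ be the normalized Hecke eigenforms in $S_K$. We write
$\tau(n)$ for the number of divisors of $n$, and use the normalization
\[
\lambda_f(n)=a_f(n)n^{-(K-1)/2},\qquad
L(f,\chi,s)=\sum_{n\ge1}\lambda_f(n)\chi(n)n^{-s}.
\]
Deligne's bound is $|\lambda_{g_i}(n)|\le\tau(n)$. The series converges
absolutely for $\operatorname{Re}s>1$, and it is continued by
\[
I(f,\chi,s):=\int_0^\infty f_\chi(iy)y^{s-1}\,dy
=(2\pi)^{-s}\Gamma(s)L\bigl(f,\chi,s-\tfrac{K-1}2\bigr).
\]

Let $\chi$ have conductor $q$ and Gauss sum $\gs(\chi)$. Then
\begin{equation}\label{eq:twist}
\gs(\bar\chi)f_\chi(z)=\sum_{b\bmod q}\bar\chi(b)f(z+b/q).
\end{equation}
If $bb'\equiv-1\pmod q$, modularity gives
$f(b/q+i/(q^2y))=(iqy)^Kf(b'/q+iy)$. Summing over $b$, we find
\[
f_\chi\bigl(i/(q^2y)\bigr)=w_\chi(qy)^Kf_{\bar\chi}(iy),\qquad
w_\chi=i^K\gs(\chi)^2/q.
\]
Hence, for every $Y>0$,
\begin{equation}\label{eq:fold}
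I(f,\chi,s)=\int_{1/(qY)}^\infty f_\chi(iy)y^{s-1}\,dy
+w_\chi q^{K-2s}\int_{Y/q}^\infty f_{\bar\chi}(iy)y^{K-s-1}\,dy,
\end{equation}
and $I(f,\chi,s)=w_\chi q^{K-2s}I(f,\bar\chi,K-s)$. Put
\[
\alpha(t)=|t-h|+\tfrac12,\qquad
\kappa(t)=\begin{cases}1,&t\ge h,\\-1,&t<h,\end{cases}
\]
and read $\chi^{-1}$ as $\bar\chi$. Since
$\rho_{t,\chi}=i^{t+1}I(\cdot,\chi,t+1)$, we conclude that
\begin{equation}\label{eq:prop}
\rho_{t,\chi}\ \text{ is a nonzero multiple of }\
L\bigl(\cdot,\chi^{\kappa(t)},\alpha(t)\bigr).
\end{equation}
Note that $\alpha(t)\ge3/2$ unless $t=h$.

The next lemma is a form of the Manin--Shimura algebraicity theorem
\cite{Manin}. Odd and even periods belong to different rational structures, so we
work over the field generated by all of them.

\begin{lemma}[Galois invariance of rank]\label{lem:galois}
There is an integer $M\ge1$, depending only on $K$, with the following property.
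Let $a\equiv1\pmod M$ be prime to the orders of $\chi_1,\ldots,\chi_m$, and let
$0\le t_j\le K-2$. Then the families $(\rho_{t_j,\chi_j})_j$ and
$(\rho_{t_j,\chi_j^a})_j$ have the same rank.
\end{lemma}
\begin{proof}
Let $F$ be the field generated over $\QQ$ by the numbers $\rho_u(g_i)$. It is
finitely generated, so its algebraic elements form a number field. The
intersection of $F$ with the field generated by all roots of unity therefore lies
in some $\QQ(\mu_M)$, where $\mu_M$ is the group of $M$th roots of unity.

For $x\in\QQ$ put $J_{x,t}(f)=\int_x^{i\infty}f(z)(z-x)^t\,dz$. The continued
fraction of $x$ splits the path into paths from $\gamma0$ to $\gamma\infty$ with
$\gamma\in\SL$. If $\gamma$ has bottom row $(c,c')$, the integral over such a
path is
\[
\int_0^{i\infty}f(z)(\gamma z-x)^t(cz+c')^{K-2}\,dz.
\]
Thus $J_{x,t}$ is a rational linear combination of the $\rho_u$, and
$J_{x,t}(g_i)\in F$. By \eqref{eq:twist},
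\begin{equation}\label{eq:birch}
\gs(\bar\chi)\rho_{t,\chi}=\sum_{b\bmod q}\bar\chi(b)J_{b/q,t}.
\end{equation}
Let $n$ be the least common multiple of the orders. By the choice of $M$, the
field $F(\mu_{Mn})$ has an automorphism over $F$ that raises $\mu_{Mn}$ to the
power $a$. By \eqref{eq:birch}, it carries the matrix
$\bigl(\gs(\bar\chi_j)\rho_{t_j,\chi_j}(g_i)\bigr)_{i,j}$ to the corresponding
matrix for the characters $\chi_j^a$. Automorphisms preserve rank.
\end{proof}

\section{Characters whose orders have no small prime factor}
We show that such characters have a simultaneous Galois conjugate that is close
to the trivial character on all small integers.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
By Lam's theorem and \eqref{eq:prop}, the $d\times m$ matrix with entries
$L(g_i,1,\alpha(t_j))$ has rank $m$ for each of the finitely many allowed choices
of indices. Choose $\delta>0$ so that all these matrices keep their rank when
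their entries are changed by less than $\delta$. The series
$\sum\tau(n)n^{-3/2}$ converges. Hence there are integers $X,Q\ge2$ such that
every character $\psi$ with
\begin{equation}\label{eq:close}
|\psi(k)-1|\le2\pi/Q\qquad(1\le k\le X)
\end{equation}
satisfies $|L(g_i,\bar\psi,\alpha)-L(g_i,1,\alpha)|<\delta$ for all $i$ and all
$\alpha\ge3/2$. Put
\[
B_K=\max\{M,X,Q^{dX}\}.
\]

Suppose that a prime $p$ divides the conductor of $\chi_j$. The $p$-component of
$\chi_j$ is then nontrivial, and its order divides some $p^r(p-1)$. So the order
of $\chi_j$ has a prime factor $\le p$, which forces $p>B_K$. We may therefore
write $\chi_j(k)=e(\theta_{j,k})$ with real $\theta_{j,k}$ for all $k\le X$.

Dirichlet's theorem on simultaneous approximation gives an integer
$1\le a\le Q^{dX}$ for which every $a\theta_{j,k}$ is within $1/Q$ of an integer.
Each $\chi_j^a$ then satisfies \eqref{eq:close}. Let $n$ be the least common
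multiple of the orders. Its prime factors exceed $B_K$, so $\gcd(n,aM)=1$. After
changing $a$ by a multiple of $n$, we may assume that $a\equiv1\pmod M$.

By \eqref{eq:prop} and the choice of $\delta$, the periods $\rho_{t_j,\chi_j^a}$
are independent. A column with $t_m=h$ and $\chi_m=1$ is not perturbed at all.
Lemma~\ref{lem:galois} transfers the independence to the periods
$\rho_{t_j,\chi_j}$.
\end{proof}

\begin{remark}[Effectivity]\label{rem:effective}
If $J_{x,t}=\sum c_u\rho_u$ with $c_u\in\QQ$, complex conjugation gives
$J_{-x,t}=\sum(-1)^{t+u}c_u\rho_u$. Characters of odd order are even, so for them
\eqref{eq:birch} involves only the $\rho_u$ with $u\equiv t\pmod2$. The periods
of one parity span a rational structure on $S_K^*$ \cite{KZ}. If all $t_j$ have
the same parity, we can therefore conjugate over $\QQ$ and take $M=1$. The
constants $\delta,X,Q$ are computable, and hence so is $B_K$.
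\end{remark}

\section{Separating primes and characters of fixed order}
In this section and the next, fix a tuple $\mathbf t$ of indices
$0\le t_1<\cdots<t_d\le K-2$. There are finitely many such tuples, so it suffices
to prove Theorems~\ref{thm:whole} and \ref{thm:order} for one at a time. Implied
constants may depend on $K$. Write $\alpha_j=\alpha(t_j)$ and
$\kappa_j=\kappa(t_j)$. By \eqref{eq:prop}, the periods $\rho_{t_j,\chi}$ form a
basis exactly when
\begin{equation}\label{eq:det}
\Dt(\chi)=\sum_{\omega\in\mathfrak S_d}\sgn(\omega)
\prod_{j=1}^dL\bigl(g_{\omega(j)},\chi^{\kappa_j},\alpha_j\bigr)
\end{equation}
is nonzero. The Euler factor of the term $\omega$ at an unramified prime $p$ is
$F_{\omega,p}(\chi(p))$, where
\[
F_{\omega,p}(z)=\prod_{j=1}^d
\bigl(1-\lambda_{g_{\omega(j)}}(p)z^{\kappa_j}p^{-\alpha_j}
+z^{2\kappa_j}p^{-2\alpha_j}\bigr)^{-1}.
\]
This function is continuous and nowhere zero on $|z|=1$.

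Let $Z$ be a closed subgroup of the unit circle. We call a finite set $\Pcal$ of
primes \emph{separating on $Z$} if the $d!$ functions
\[
(z_p)_{p\in\Pcal}\longmapsto\prod_{p\in\Pcal}F_{\omega,p}(z_p)
\]
are linearly independent on $Z^{\Pcal}$. A finite set that contains a separating
set is separating, as one sees by fixing the extra variables.

\begin{lemma}\label{lem:separate}
Suppose either that $Z$ is the unit circle, or that $Z=\mu_n$ with $n\ge2$ and
all $t_j<h$. For every $X$ there is a separating set on $Z$ consisting of
$r=\binom{d!}2$ primes greater than $X$.
\end{lemma}
\begin{proof}
For $d=1$ the empty set is separating. Otherwise let $\omega\ne\omega'$, and
among the indices with $\omega(j)\ne\omega'(j)$ choose $j$ with $\alpha_j$
minimal. Put $\delta_p=\lambda_{g_{\omega(j)}}(p)-\lambda_{g_{\omega'(j)}}(p)$.
The Rankin--Selberg $L$-function of two eigenforms has a simple pole at $s=1$ if
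they are equal, and is regular there otherwise. Taking logarithms gives
\[
\sum_p\delta_p^2p^{-s}\ge2\log\frac1{s-1}-O(1)\qquad(s\downarrow1).
\]
Hence $|\delta_p|\ge1$ for infinitely many $p$. On the other hand,
\[
\frac{F_{\omega,p}(z)}{F_{\omega',p}(z)}
=1+p^{-\alpha_j}\bigl(\delta_pz^{\kappa_j}+\delta_p'z^{-\kappa_j}
+O(p^{-1/2})\bigr),
\]
where $\delta'_p=0$ unless $\mathbf t$ contains a second index with the same
value of $\alpha$. In particular $\delta'_p=0$ if all indices are less than $h$.
In both cases of the lemma, the Fourier coefficient of the quotient at the
nontrivial character $z^{\kappa_j}$ of $Z$ is
$p^{-\alpha_j}(\delta_p+O(p^{-1/2}))$. So $F_{\omega,p}$ and $F_{\omega',p}$ are
not proportional on $Z$ for infinitely many $p$.

Choose one such prime $p(\omega,\omega')>X$ for each unordered pair, all of them
distinct, and let $\Pcal$ be the resulting set. Fix $\omega$. At each prime
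$p=p(\omega,\omega')$, take a linear functional on the functions on $Z$ that
kills $F_{\omega',p}$ but not $F_{\omega,p}$. At the other primes of $\Pcal$,
take evaluation at $1$. The tensor product of these functionals is nonzero on the
product indexed by $\omega$ and zero on all the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Here all $\alpha_j\ge3/2$. Set $F_{\omega,p}(0)=1$. The function
\[
\Phi(z)=\sum_\omega\sgn(\omega)\prod_pF_{\omega,p}(z_p)
\]
is continuous on the compact space $\Omega=\prod_p(\mu_n\cup\{0\})$. Each of the
infinite products is nonzero, and $\Dt(\chi)=\Phi((\chi(p))_p)$.

In each family, the points $(\chi(p))_p$ are equidistributed for a probability
measure $\mathbb P$ on $\Omega$ with the following property: each coordinate
$z_p$ with $p\nmid n$ is independent of all the others, and takes each value in
$\mu_n$ with probability at least $1/(2n)$. For quadratic characters this is the
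distribution of fundamental discriminants in residue classes, which gives each
sign the probability $p/(2p+2)$. The characters of order $n$ and prime conductor
are the $n$th power residue symbols at the degree-one primes of $\QQ(\mu_n)$ not
dividing $n$. For them, apply Chebotarev's theorem to the extensions generated by
finitely many $p^{1/n}$. The inertia group at a prime $p\nmid n$ is the full
factor $\mu_n$ in the coordinate $p$, which gives the property.

Suppose that the closed set $W=\{\Phi=0\}$ has positive measure. By martingale
convergence there is a cylinder $C$, defined by fixing the coordinates $p\le X$
for some $X\ge n$, such that $\mathbb P(W\mid C)>1-(2n)^{-r}$. Take a separating
set $\Pcal$ on $\mu_n$ of $r$ primes greater than $X$. Whatever the coordinates
outside $\Pcal$ are, $\Phi$ is nonzero at some point of $\mu_n^{\Pcal}$.
Therefore $\mathbb P(W\mid C)\le1-(2n)^{-r}$, a contradiction. Thus $W$ is a
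closed null set, and the characters that map into it have density zero.
\end{proof}

\section{Galois averages and the whole critical range}
The central value is not given by an absolutely convergent Euler product, so the
preceding argument does not apply to it. Instead we compute Fourier coefficients
of $\Dt$ along a single Galois orbit.

\begin{definition}\label{def:generic}
Let $0<\eta\le1/10$. A character $\chi$ of conductor $q$ is
\emph{$\eta$-generic} if
\begin{enumerate}
\item[(a)] its order is at least $q^{1-\eta/40}$;
\item[(b)] the root of unity $\chi(u/v)$ has order at least $q^\eta$ for all
distinct positive integers $u,v\le q^\eta$ prime to $q$.
\end{enumerate}
\end{definition}

For $\chi$ of order $n$, let $\EE$ denote the average over the classes
$a\in(\ZZ/Mn\ZZ)^\times$ with $a\equiv1\pmod M$. We set $\lambda_g(x)=0$ when $x$
is not an integer.

\begin{lemma}[Twisted orbit averages]\label{lem:moment}
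Let $\chi$ be $\eta$-generic of conductor $q$, let $g$ be a normalized eigenform,
and let $u,v$ be positive integers prime to $q$. Then
\begin{align}
\EE\,\chi^a(u/v)&=\mathbf 1_{u=v}+O\bigl(q^{-\eta/20}(uv)^{1/4}\bigr),
\label{eq:zeroth}\\
\EE\,\chi^a(u/v)L(g,\chi^a,\tfrac12)
&=\frac{\lambda_g(v/u)}{\sqrt{v/u}}+O\bigl(q^{-\eta/20}(uv)^{1/4}\bigr).
\label{eq:first}
\end{align}
The implied constants depend only on $K$ and $\eta$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a root of unity of order $k\mid n$. Detecting the congruence on
$a$ by all the characters $\psi$ of $(\ZZ/M\ZZ)^\times$, we have
\[
\EE\,\zeta^a=\sum_{\psi}\frac1{\varphi(Mn)}
\sum_{a\in(\ZZ/Mn\ZZ)^\times}\psi(a)\zeta^a.
\]
The term $\psi$ vanishes unless $\psi$ factors through $(\ZZ/k\ZZ)^\times$. In
that case it is $1/\varphi(k)$ times a Gauss sum of absolute value at most
$\sqrt M$. Hence $\EE\,\zeta^a\ll1/\varphi(k)$.

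Put $A(x)=\EE\,\chi^a(x)$. The character $\chi$ takes each value in $\mu_n$
exactly $\varphi(q)/n$ times. So (a) gives
\begin{equation}\label{eq:l1}
\sum_{x\bmod q}|A(x)|\ll\frac qn\,\tau(n)\ll q^{\eta/30},
\end{equation}
while (b) gives
\begin{equation}\label{eq:small}
A(u/v)\ll q^{-\eta/2}\qquad(u\ne v,\quad u,v\le q^\eta).
\end{equation}
This proves \eqref{eq:zeroth}, which is trivial when $uv>q^\eta$.

Let $V(x)=\Gamma(K/2)^{-1}\int_{2\pi x}^\infty e^{-y}y^{K/2-1}\,dy$. This
function decays exponentially and equals $1+O(x)$. Equation~\eqref{eq:fold}, with
$s=K/2$ and $Y=q^{1/2}$, reads
\begin{equation}\label{eq:afe}
L(g,\chi,\tfrac12)=\sum_{l\ge1}\frac{\lambda_g(l)\chi(l)}{\sqrt l}
V\Bigl(\frac l{q^{3/2}}\Bigr)
+w_\chi\sum_{l\ge1}\frac{\lambda_g(l)\bar\chi(l)}{\sqrt l}
V\Bigl(\frac l{q^{1/2}}\Bigr).
\end{equation}
We apply this to $\chi^a$, multiply by $\chi^a(u/v)$, and average. Below,
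$\varepsilon>0$ is sufficiently small in terms of $\eta$.

We have $\gs(\chi)^2=\sum_y\chi(y)S(1,y;q)$, and the Kloosterman sums satisfy
Weil's bound $|S(1,y;q)|\le\tau(q)q^{1/2}$ \cite[Corollary 11.12]{IK}. By
\eqref{eq:l1}, it follows that
$\EE\,w_{\chi^a}\chi^a(x)\ll q^{-1/2+\eta/30+\varepsilon}$ for every $x$. The
second sum in \eqref{eq:afe} therefore contributes
$O(q^{-1/4+\eta/30+\varepsilon})$.

In the first sum, consider the terms with $l>N_0$, where $1/2\le N_0\le q$. Those
in one residue class modulo $q$ have total absolute value
$\ll q^\varepsilon(N_0^{-1/2}+q^{-1/4})$. By \eqref{eq:l1}, all of them together
contribute
\begin{equation}\label{eq:tail}
\ll q^{\eta/30+\varepsilon}\bigl(N_0^{-1/2}+q^{-1/4}\bigr).
\end{equation}
Taking $N_0=1/2$ shows that the left side of \eqref{eq:first} is always
$O(q^{\eta/25})$. Since the main term is bounded, this proves \eqref{eq:first}
when $uv>q^{\eta/2}$.

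If $uv\le q^{\eta/2}$, take $N_0=q^{\eta/2}$. Then \eqref{eq:tail} is
$O(q^{-\eta/5})$. By \eqref{eq:small}, the terms with $l\le N_0$ and $lu\ne v$
contribute $O(q^{-\eta/4+\varepsilon})$. The term $l=v/u$, if it is present,
gives the main term with an error $O(q^{-1})$.
\end{proof}

\begin{proposition}[Generic nonvanishing]\label{prop:generic}
Fix $\eta$, and a set $\Pcal$ that is separating on the unit circle. Only
finitely many $\eta$-generic characters with conductor prime to $\Pcal$ satisfy
$\Dt(\chi)=0$.
\end{proposition}
\begin{proof}
Let $\chi$ be $\eta$-generic of conductor $q$, and let $x=\prod p^{k_p}$ be a
positive rational number prime to $q$. In \eqref{eq:det}, at most one factor of
each product is central. Expand the other factors as Dirichlet series and apply
Lemma~\ref{lem:moment} to each term. The errors are summable because
$\sum\tau(l)l^{-3/2+1/4}<\infty$. We obtain
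\[
\EE\,\bar\chi^a(x)\Dt(\chi^a)
=\sum_\omega\sgn(\omega)
\sum_{\substack{\gcd(l_1\cdots l_d,q)=1\\ \prod l_j^{\kappa_j}=x}}\
\prod_{j=1}^d\frac{\lambda_{g_{\omega(j)}}(l_j)}{l_j^{\alpha_j}}
+O_x(q^{-\eta/20}).
\]
The inner sum converges absolutely, since a central variable is determined by the
others and contributes a bounded factor. Writing $\widehat F(k)$ for the $k$th
Fourier coefficient on the circle, we get by multiplicativity
\begin{equation}\label{eq:fourier}
\EE\,\bar\chi^a(x)\Dt(\chi^a)
=\sum_\omega\sgn(\omega)\prod_{p\nmid q}\widehat F_{\omega,p}(k_p)
+O_x(q^{-\eta/20}).
\end{equation}
Apart from the term $1$, every term of $\widehat F_{\omega,p}(0)$ involves an
index with $\kappa_j=1$ and an index with $\kappa_j=-1$. The first has
$\alpha_j\ge1/2$ and the second has $\alpha_j\ge3/2$. Hence
$\widehat F_{\omega,p}(0)=1+O(p^{-2})$. Choose $X$ larger than all primes of
$\Pcal$, and so large that $\sum_{p>X}|\widehat F_{\omega,p}(0)-1|\le1/2$ for
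every $\omega$.

Suppose that the proposition fails, so that there are counterexamples with
$q\to\infty$. Along a subsequence, the set $\Pcal'=\{p\le X:p\nmid q\}$ is
constant, and each product $\prod_{p>X,\,p\nmid q}\widehat F_{\omega,p}(0)$ tends
to a limit $c_\omega$ with $|c_\omega|\ge1/2$. By Lemma~\ref{lem:galois}, the
left side of \eqref{eq:fourier} is zero. Letting $q\to\infty$ with $x$ fixed and
composed of primes of $\Pcal'$, we see that every Fourier coefficient of
\[
\sum_\omega\sgn(\omega)c_\omega\prod_{p\in\Pcal'}F_{\omega,p}(z_p)
\]
vanishes. This is impossible, because $\Pcal'\supseteq\Pcal$ is separating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
(1) There are $\asymp Q^2$ primitive characters of conductor at most $Q$. Fix
$0<\delta<1$ and put $\eta=\delta/20$. By Lemma~\ref{lem:separate}, there is a
separating set $\Pcal$ with $\sum_{p\in\Pcal}1/p\le\delta$. Call a prime
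\emph{bad} if it divides $u^k-v^k$ for some $1\le v<u\le Q^\eta$ and
$1\le k\le Q^{5\eta}$. There are $O(Q^{12\eta}\log Q)$ bad primes.

Discard the moduli $q\le Q$ of the following four kinds.
\begin{itemize}
\item Those divisible by a prime of $\Pcal$. There are at most $\delta Q$.
\item Those with no prime factor above $Q^\delta$. By Dickman's theorem there are
$O(\delta Q)$ for large $Q$.
\item Those divisible by a bad prime above $Q^\delta$. There are
$O(Q^{1-8\eta}\log Q)$.
\item Those for which the exponent $E$ of $(\ZZ/q\ZZ)^\times$ is less than
$Q^{1-\eta/100}$. There are $o(Q)$, because $E=q^{1-o(1)}$ on a set of integers
$q$ of density one \cite[Theorem 2]{EPS}.
\end{itemize}

Let $q$ be one of the remaining moduli, and count among all characters of
$(\ZZ/q\ZZ)^\times$, primitive or not. For $k\mid E$, the proportion whose order
divides $E/k$ is at most $1/k$. So the proportion violating (a) is at most
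$\tau(E)Q^{-\eta/100}=o(1)$.

Next, $q$ has a prime factor that is not bad. For distinct $u,v\le Q^\eta$ prime
to $q$, the class $u/v$ therefore has order $k>Q^{5\eta}$ modulo $q$. The value
$\chi(u/v)$ is uniformly distributed on $\mu_k$, and at most $Q^{2\eta}$ roots of
unity have order at most $Q^\eta$. Summing over $u$ and $v$, we see that the
proportion violating (b) is at most $Q^{-\eta}$.

Proposition~\ref{prop:generic} now shows that $\Dt(\chi)=0$ for at most
$O(\delta Q^2)+o(Q^2)$ primitive characters of conductor at most $Q$. Since
$\delta$ is arbitrary, (1) follows.

(2) Let $S\ne\emptyset$ be the given set. Put $C_0=\prod_{p\in S}p^2$ and
$C=C_0!$. If $p^m\parallel q$ with $m\ge2$, primitivity shows that $p^{m-2}$
divides the order of $\chi$. The order is thus at least $q/C_0$. Hence (a) holds
for large $q$, and the kernel of $\chi$ has order dividing $C$.

Let $u,v$ be as in (b), and let $k$ be the order of $\chi(u/v)$. Then
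$q\mid u^{kC}-v^{kC}$. Choose $p^m\parallel q$ with $p^m\ge q^{1/|S|}$. Since
$2(p-1)\mid C$, lifting the exponent gives
$\ord_p(u^{kC}-v^{kC})=\ord_p(u^C-v^C)+\ord_pk$. Therefore
\[
q^{1/|S|}\le k\,|u^C-v^C|\le kq^{C\eta},
\]
and (b) holds with $\eta=1/((C+1)|S|)$. Apply Proposition~\ref{prop:generic} with
a separating set disjoint from $S$.
\end{proof}

\section{Sparse polynomials and independence for every character}
A relation among twisted periods, tested on Poincar\'e series, produces a
polynomial with few terms that is small at many points. The following bound,
which does not depend on the degree, rules this out.

\begin{lemma}[Coefficients of sparse polynomials]\label{lem:sparse}
Let $P$ be a complex polynomial with at most $r$ nonzero terms. Let
$x_1<\cdots<x_r$ be an arithmetic progression of difference $1/r$ in $[1,2]$.
Every coefficient of $P$ has absolute value at most $(6e)^r\max_i|P(x_i)|$.
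\end{lemma}
\begin{proof}
Write $P(x)=\sum_{j=1}^rb_jx^{\nu_j+r-j}$ for a partition
$\nu=(\nu_1\ge\cdots\ge\nu_r\ge0)$. Fix $j$. Let $\nu'$ be $\nu$ with its $j$th
part deleted, and obtain $\nu''$ from $\nu'$ by adding $1$ to each of the first
$j-1$ parts. Let $x^{(i)}$ be the list $x=(x_1,\ldots,x_r)$ without $x_i$.
Cramer's rule and the bialternant formula for the Schur polynomials $s_\nu$ give
\[
|b_j|\le\sum_{i=1}^r\frac{|P(x_i)|}{\prod_{l\ne i}|x_i-x_l|}\cdot
\frac{s_{\nu''}(x^{(i)})}{s_\nu(x)}.
\]
Schur polynomials have nonnegative coefficients, and $\nu'$ interlaces $\nu$. The
branching rule and Pieri's rule \cite[Section I.5]{Macdonald} therefore give
\[
s_\nu(x)\ge x_i^{\nu_j}s_{\nu'}(x^{(i)}),\qquad
s_{\nu''}(x^{(i)})\le e_{j-1}(x^{(i)})s_{\nu'}(x^{(i)}),
\]
where $e_{j-1}$ is the elementary symmetric polynomial. So the quotient of Schur
polynomials is at most $\prod_{l\ne i}(1+x_l)\le3^r$. Finally,
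\[
\sum_{i=1}^r\prod_{l\ne i}|x_i-x_l|^{-1}
=\sum_{i=1}^r\frac{r^{r-1}}{(i-1)!\,(r-i)!}
=\frac{(2r)^{r-1}}{(r-1)!}\le(2e)^r.\qedhere
\]
\end{proof}

For $n\ge1$, let $P_n\in S_K$ be the Poincar\'e series obtained by summing the
weight-$K$ translates of $e(nz)$ over $\Gamma_\infty\backslash\SL$, where
$\Gamma_\infty$ is the stabilizer of $\infty$.

\begin{lemma}\label{lem:poincare}
If $\chi$ has conductor $q$ and $K/2+1\le s\le K-1$, then
\[
\left|I(P_n,\chi,s)-\chi(n)\frac{\Gamma(s)}{(2\pi n)^s}
-w_\chi q^{K-2s}\bar\chi(n)\frac{\Gamma(K-s)}{(2\pi n)^{K-s}}\right|
\le5Kq^{K/2}.
\]
\end{lemma}
\begin{proof}
Write $P_n(z)=e(nz)+R(z)$ and $y=\operatorname{Im}z$. The sum of a nonnegative
unimodal function over the integers is at most its maximum plus its integral.
Also $\int_{\mathbb R}(1+u^2)^{-K/2}\,du\le1$. For $y\le K$ we thus have
\[
|R(z)|\le\sum_{c\ge1}\sum_{c'\in\ZZ}|cz+c'|^{-K}
\le\sum_{c\ge1}(cy)^{-K}(1+cy)\le2Ky^{-K}.
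\]
The function $R$ is periodic and vanishes at $i\infty$. For $y\ge K$, Schwarz's
lemma gives $|R(z)|\le2K\cdot K^{-K}e^{-2\pi(y-K)}\le2Ky^{-K}$. By
\eqref{eq:twist}, it follows that
\[
\bigl|(P_n)_\chi(iy)-\chi(n)e^{-2\pi ny}\bigr|\le2Kq^{1/2}y^{-K}\qquad(y>0),
\]
and likewise for $\bar\chi$. Insert these estimates in \eqref{eq:fold} with
$Y=1$. Each of the two errors is at most $2Kq^{K-s+1/2}$. Extending the integrals
of the two main terms down to $0$ costs at most $2q^{-s}$. The total is at most
$5Kq^{K/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
By the functional equation, a nontrivial relation can be written as
\[
\sum_{j=1}^mc_jI(\cdot,\psi_j,s_j)=0,\qquad \max_j|c_j|=|c_1|=1.
\]
Here the pairs $(\psi_j,s_j)$ are distinct, the conductors divide $D$, and the
$s_j$ are integers in $[K/2+1,K-1]$. Distinct primitive characters with
conductors dividing $D$ are orthogonal on $(\ZZ/D\ZZ)^\times$. So there is a class
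$b$ prime to $D$ with
\[
\Bigl|\sum_{j:\,s_j=s_1}c_j\psi_j(b)\Bigr|\ge1.
\]

Put $N=2mD$. For $n\equiv b\pmod D$, evaluate the relation at $P_n$, write
$x=n/N$, and multiply by $x^K$. The main terms of Lemma~\ref{lem:poincare} give a
polynomial $P(x)$ whose exponents are among the numbers $K-s_j$ and $s_j$. At the
$2m$ points $x$ arising from $N\le n<2N$, we have
\[
|P(x)|\le5mK(4D)^{K/2}.
\]
The exponent $K-s_1$ differs from every $s_j$. Since $2\pi N\le K/2$, the
coefficient of $x^{K-s_1}$ has absolute value at least
\[
\frac{\Gamma(s_1)}{(2\pi N)^{s_1}}\ge\frac{\Gamma(K/2)}{(2\pi N)^{K/2}}
\ge\frac2K\Bigl(\frac K{8\pi emD}\Bigr)^{K/2}.
\]
Lemma~\ref{lem:sparse}, with $r=2m$, yields
\[
\Bigl(\frac K{32\pi emD^2}\Bigr)^{K/2}\le\tfrac52mK^2(6e)^{2m}.
\]
Now $K\ge400mD^2\ge400$ and $32\pi e<274$. The left side therefore exceeds
$e^{0.18K}$, whereas the right side is at most $K^3e^{0.014K}<e^{0.06K}$. This
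contradiction proves the theorem.
\end{proof}

\section{Consecutive periods and spanning in all weights}
For $K<24$ we have $d=1$. In that case $\rho_{0,\chi}\ne0$ by \eqref{eq:prop} and
the Euler product, and Theorem~\ref{thm:span} follows. So assume that $K\ge24$,
and put $k=K-2\ge22$ and $N=\lfloor K/8\rfloor\ge3$. The Petersson norm
$\langle f,f\rangle$ is the integral of $|f|^2y^k\,dx\,dy$ over a fundamental
domain.

\begin{lemma}[Mass of the initial coefficients]\label{lem:mass}
Let $f\in S_K$ satisfy $\langle f,f\rangle=k!/(4\pi)^{k+1}$. Then
\begin{equation}\label{eq:mass}
\sum_{n\le X}|\lambda_f(n)|^2\le\frac{8\pi^2}kX\quad(X\ge K/8),
\qquad\sum_{n\le N}|\lambda_f(n)|^2\ge\frac12.
\end{equation}
\end{lemma}
\begin{proof}
Let $G(x)=e^{-x}\sum_{j\le k}x^j/j!$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{n\ge1}|\lambda_f(n)|^2G(4\pi nY)
=\frac1{\langle f,f\rangle}\int_Y^\infty\!\int_0^1|f|^2y^k\,dx\,dy.
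\end{equation}
The points of the orbit of $z$ in this strip arise from pairs $\pm v$ of
primitive vectors of the unimodular lattice $y^{-1/2}(\ZZ z+\ZZ)$, lying in a
disc of area $\pi/Y$. Suppose that there are $r\ge2$ such pairs. Vectors with
consecutive arguments then span $2r$ nonoverlapping triangles in the disc, each
of area at least $1/2$. Thus $r\le\pi/Y$, and \eqref{eq:parseval} is at most
$\pi/Y$ whenever $Y\le\pi$. The function $G$ is decreasing, and $G(k)\ge1/2$
because a Poisson variable of mean $k$ has median $k$. Taking $Y=k/(4\pi X)$
proves the first inequality.

For $Y=\sqrt3/2$ the strip contains a fundamental domain, so \eqref{eq:parseval}
is at least $1$. It remains to bound the terms with $n>N$. Write such an $n$ as
$(k+4)/8+v$, where $v\ge0$. Then $x=2\pi\sqrt3\,n$ satisfies
$x\ge1.36k+5.44+10.88v$. Put $u=x/k$. Comparison with a geometric series and
Stirling's formula give
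\[
G(x)\le\frac{e^{-x}x^k}{k!\,(1-1/u)}\le0.322\,e^{-k(u-1-\log u)}.
\]
The tangent line at $u=1.36$ shows that
$k(u-1-\log u)\ge0.0525k+1.44+2.88v$. Hence $G(x)\le0.025\,e^{-2.88v}$. The first
inequality of the lemma gives $|\lambda_f(n)|^2\le12+3.6v\le12e^{0.3v}$. The terms
with $n>N$ therefore contribute at most $0.3\sum_{j\ge0}e^{-2.5j}<1/2$. Since
$G\le1$, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Suppose that $\rho_{t,\chi}(f)=0$ for $0\le t<2N$, and that $a_f(n)=0$ for all
$n\le N$ with $\gcd(n,q)>1$. It suffices to show that $f=0$. If not, normalize
$f$ as in Lemma~\ref{lem:mass}. Since $2N\le h$, \eqref{eq:prop} gives
\[
\sum_{n\ge1}\lambda_f(n)\bar\chi(n)n^{-(K-1)/2}R(n)=0
\]
for every polynomial $R$ of degree less than $2N$.

Let $m\le N$ be prime to $q$, and take
$R(n)=\prod_{1\le j\le2N,\,j\ne m}(n-j)$. Then
\[
|R(m)|=(m-1)!\,(2N-m)!\ge(N-1)!\,N!\ge2\pi(N/e)^{2N}.
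\]
The mean of the roots of $R$ exceeds $N$, and $n-N\le n^2/(4N)$. For $n>2N$, the
inequality of arithmetic and geometric means gives
\[
0<R(n)\le(n-N)^{2N-1}\le n\Bigl(\frac{n^2}{4N}\Bigr)^{2N-2}.
\]
As $(K-1)/2\ge4N-1/2$, we obtain
\[
|\lambda_f(m)|\le\frac8\pi\Bigl(\frac e4\Bigr)^{2N}
\Bigl(\frac mN\Bigr)^{4N-1/2}N^{3/2}\sum_{n>2N}|\lambda_f(n)|n^{-5/2}.
\]
By \eqref{eq:mass} and Cauchy's inequality, $\sum_{n\le X}|\lambda_f(n)|\le2X$
for $X\ge2N$. Partial summation bounds the last sum by
$\frac{10}3(2N)^{-3/2}$. Since $N\ge3$, it follows that
\[
|\lambda_f(m)|\le0.3\,(m/N)^{4N-1/2}.
\]
This also holds for the $m\le N$ that are not prime to $q$, because
$\lambda_f(m)=0$ for them. Hence
\[
\sum_{m\le N}|\lambda_f(m)|^2\le0.09\sum_{j\ge0}e^{-7j}<\frac12,
\]
which contradicts \eqref{eq:mass}.
\end{proof}

\section{The Rankin pairing and twisted bracket bases}
For $k\ge3$ and $\chi(-1)=(-1)^k$, let
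\[
G_{k,\chi}=\tfrac12L(1-k,\chi)+\sum_{n\ge1}\sigma_{k-1,\chi}(n)e(nz),\qquad
\sigma_{k-1,\chi}(n)=\sum_{m\mid n}\chi(m)m^{k-1}.
\]
Here $L(s,\chi)$ is the Dirichlet $L$-function. Let $[\cdot,\cdot]_\nu$ be the
Rankin--Cohen bracket of order $\nu\ge1$, and let $\Tr$ be the trace from
$\Gamma_0(q)$ to $\SL$, where $q$ is the conductor of $\chi$. Call $b$
\emph{admissible} if $3\le b\le h-\nu$ and $(-1)^b=\chi(-1)$. For such $b$ put
\[
a=K-2\nu-b,\qquad
R_{b,\nu,\chi}=\Tr\,[G_{b,\chi},G_{a,\bar\chi}]_\nu\in S_K.
\]

\begin{corollary}[Twisted bracket bases]\label{cor:brackets}
Suppose that the periods $\rho_{t,\chi}$, $0\le t<h$, have full spark, as they do
for the characters in Theorems~\ref{thm:rough}--\ref{thm:order}. For each fixed
$\nu\ge1$, any $d$ of the forms $R_{b,\nu,\chi}$ with $b$ admissible are a basis
of $S_K$. In particular, if $\chi$ is even, the consecutive brackets
\[
\Tr\,[G_{2j+2,\chi},G_{K-4-2j,\bar\chi}]_1\qquad(1\le j\le d)
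\]
form a basis.
\end{corollary}
\begin{proof}
We recall the computation of \cite[Section 2]{NX}. Since $\chi$ is primitive,
$G_{a,\bar\chi}$ is a nonzero multiple of the Eisenstein series attached to the
cusp $\infty$. As $a\ge b+2$, the Rankin--Zagier unfolding formula
\cite[Proposition 6]{Zagier} applies. It shows that
$\langle g_i,R_{b,\nu,\chi}\rangle$ is a nonzero constant, independent of $i$,
times
\[
\sum_{n\ge1}\frac{a_{g_i}(n)\sigma_{b-1,\bar\chi}(n)}{n^{K-1-\nu}}
=\frac{L\bigl(g_i,1,\frac{K-1}2-\nu\bigr)\,
L\bigl(g_i,\bar\chi,\frac{a-b+1}2\bigr)}{L(a,\bar\chi)}.
\]
The first factor in the numerator is a nonzero, absolutely convergent Euler
product that does not depend on $b$. By \eqref{eq:prop}, the second is a nonzero
multiple of $\rho_{b+\nu-1,\chi}(g_i)$, and $b+\nu-1<h$. For $d$ admissible values
of $b$, the matrix of Petersson products is thus obtained from a nonsingular
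period matrix by rescaling rows and columns. The last assertion follows because
$d\le K/12$ gives $2d+2\le h-1$.
\end{proof}

\end{document}
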